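\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Imm}{{\rm Im}\,}

\begin{document}

\title{Quark--antiquark interaction from levels and radiative
transitions.\\ Uniqueness of the reconstruction for bottomonia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the potential approximation to the spectral integral equation, we
study the reconstruction of the $b\bar b$ interaction from the levels and
radiative transitions. We prove that, in a channel with fixed orbital
momentum, the masses and $E1$ widths determine the potential uniquely
among all potentials with linear confinement. The widths enter through one
sum for each level, its mean square radius. With Breit--Fermi spin forces,
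the channels $J^{PC}=0^{++}$, $1^{++}$, $1^{+-}$ determine the scalar and
vector exchanges separately. A fit to the levels can be corrected so as to
reproduce any $N$ prescribed radii, and the correction is given by the
unique maximum of a concave function. We bound the error of the resulting
wave functions at the origin and show that it vanishes as $N\to\infty$.
For a spin-independent potential with a Coulomb core, we also obtain
uniqueness without assuming that the confinement is linear.
\end{abstract}

\section{Introduction}

In \cite{ADMNS}, Anisovich, Dakhno, Matveev, Nikonov and Sarantsev
reconstructed the $b\bar b$ interaction by fitting the spectral integral
equation to the bottomonium masses and radiative widths. The scalar and
vector exchanges were parametrized by a few elementary functions, and three
acceptable solutions were found. They differ even in the nature of the
confining force: it is purely scalar in solution $I(b\bar b)$, while in
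solution $U(b\bar b)$ it is shared equally between the two exchanges. The
authors ascribed the ambiguity to the lack of data and called for further
measurements, two-photon ones in particular. This leaves open whether the
levels and one-photon widths can fix the interaction at all, once no
parametrization is imposed.

The known uniqueness theorems use other data. The levels of one partial
wave do not fix a potential, but the levels together with the wave
functions at the origin do. This is the Gel'fand--Levitan theory \cite{GL}.
It was applied to quarkonia by Thacker, Quigg and Rosner \cite{TQR} (see
\cite{Quigg} for a recent account), and the theorem for $S$ waves in a
confining potential was proved by Grosse and Martin \cite{GM}; see also
\cite{Ramm}. In this approach the input is the set of leptonic widths, and
the $E1$ rates are predictions. It is of no help in the channels $1^{++}$
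and $1^{+-}$, which do not decay into two photons or through one virtual
photon. For a particle in a ball, Gobin, Gr\'ebert, Helffer and Nicoleau
\cite{GGHN} proved uniqueness from the levels of infinitely many partial
waves, and from certain pairs of partial waves when the potential is near
zero. The methods built on the Bertlmann--Martin inequalities
\cite{BM,PCM} give approximate reconstructions. We know of no uniqueness
theorem based on radiative transitions.

Here we prove such a theorem, with no assumption of smallness,
monotonicity or analyticity of the potential. The reason for uniqueness is
a maximum principle. Let two potentials have the same levels, and compare
their wave functions at the origin state by state. The state for which the
ratio is largest has necessarily shrunk, and its size is measured by the
sum of its $E1$ strengths. The same principle gives an error bound when
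only $N$ radii are known.

Two ideas are taken from other fields. The comparison of the wave functions
in Section 2.3 is a version of the monotonicity of Christoffel functions in
the spectral measure, as used for orthogonal polynomials in
\cite{Lubinsky}. The concave function of Section 3.3 is modelled on the
convexity of moment maps \cite{Atiyah}, which was applied to isospectral
finite Jacobi matrices in \cite{BFR}.

Our results refer to local potentials and to the leading dipole amplitude.
The retarded and momentum-dependent kernels of \cite{ADMNS} are not
covered, and no new numerical fit is made.

In Section 2, we write down the radial equation, express the radii through
the widths, and compare two interactions with the same levels. Section 3
contains the uniqueness theorem, the separation of the scalar and vector
exchanges, and the reconstruction procedure with its error. The proofs of
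two lemmas are placed in Appendices I and II.

\section{Radial equation and radiative transition strengths}

\subsection{Radial equation}

Let the interaction be instantaneous, and let the spin and phase-space
factors in the kernel of the spectral integral equation be replaced by
their threshold values. The equation then has the form
$(4m^2+4{\bf k}^2+4mV)\psi=M^2\psi$, where $m$ is the quark mass. We take
this as the definition of the model, and we let $V$ depend on the channel
in order to include spin forces. In a channel with a single orbital
momentum $L$, the radial equation reads
\be\label{H}
Hu_n=\lambda_nu_n,\qquad
H=-\frac{d^2}{dr^2}+\frac{L(L+1)}{r^2}+U(r),\qquad
\int_0^\infty u_n^2\,dr=1,
\ee
with $\lambda_n=M_n^2/4$, $U=m^2+mV$, and $u_n$ regular at the origin.
Everything below holds equally for the Schr\"odinger version,
$\lambda_n=m(M_n-2m)$ and $U=mV$ with given $m$.

We call a real potential $U$ \emph{admissible} if
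\begin{itemize}
\item[(i)] $\int_0^\xi r|U(r)|\,dr<\infty$ for every $\xi>0$;
\item[(ii)] $U$ is continuously differentiable at large $r$, and
$U'(r)\to\sigma$ as $r\to\infty$ for some $\sigma>0$.
\end{itemize}
The Cornell potential is admissible, and so is any sum of constant, rising
linear, exponential and Yukawa terms. The spectrum
$\lambda_1<\lambda_2<\dots$ is discrete, and the $u_n$ form a basis.

Let $\varphi(z,r)$ be the solution of $H\varphi=z\varphi$ with
$\varphi\simeq r^{L+1}/(2L+1)!!$ at $r\to0$. We write
\be\label{an}
u_n(r)=a_n\varphi(\lambda_n,r),\qquad a_n>0 .
\ee
Thus $a_n$ is, up to a fixed factor, the wave function at the origin or its
$L$-th derivative. At leading order the leptonic and two-photon widths are
proportional to $a_n^2$. We also introduce
\be\label{Q}
Q_{jn}(r)=\int_0^r u_ju_n\,dr',\qquad q_n(r)=Q_{nn}(r).
\ee
The function $q_n(r)$ is the probability to find the quarks at a distance
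less than $r$. The mean square radius is
\be\label{R}
R_n^2=\int_0^\infty r^2u_n^2\,dr=\int_0^\infty 2r\,[1-q_n(r)]\,dr .
\ee
Completeness of the $u_j$ gives
\be\label{parseval}
\sum_jQ_{jn}^2=q_n,\qquad\hbox{that is,}\qquad
\sum_{j\ne n}Q_{jn}^2=q_n(1-q_n).
\ee

\subsection{Radiative transitions and mean square radii}

The $E1$ width is expressed through the line strength $S_{if}$ in the usual
way \cite{EGMR}:
\be\label{width}
\Gamma(i\to\gamma f)=\frac43\,\alpha e_b^2\,\omega^3\,
\frac{S_{if}}{2J_i+1},\qquad
S_{if}=\sum_{\rm polarizations}|\langle f|{\bf r}|i\rangle|^2 ,
\ee
where $\omega$ is the photon energy and $e_b=-1/3$. Since $S_{if}=S_{fi}$,
the strength is given by the decay of the heavier state of the pair. We
assume that the two masses are never exactly equal; otherwise the strength
of that pair has to be added to the data.

Let the state $n$, of spin $J$, belong to a channel described by
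(\ref{H}). We sum $S_{nf}$ over a complete set of bound states $f$ of one
partner channel. This sum over $f$ produces the projector on the quantum
numbers of the partner channel. The projector acts on angles and spins
only, so that
\be\label{sum}
\frac1{2J+1}\sum_fS_{nf}=\eta\,R_n^2 ,
\ee
where $\eta$ does not depend on the interaction:
\be\label{eta}
\begin{tabular}{l|cccc}
channel of $n$ & $0^{-+}$ & $1^{+-}$ & $0^{++}$ & $1^{++}$\\
channel of $f$ & $1^{+-}$ & $0^{-+}$ & $1^{--}$ & $1^{--}$\\ \hline
$\eta$ & $1$ & $1/3$ & $1$ & $1/2$
\end{tabular}
\ee
For $J=0$ the whole vector ${\bf r}|n\rangle$ lies in the partner channel.
For a $P$-wave state the transition to $L=0$ carries the weight $1/3$. For
$1^{++}$ one adds the weight $1/6$ of the transition
$^3P_1\to{}^3D_1$.

The four channels in the first line of (\ref{eta}) have a single value of
$L$ even in the presence of tensor forces. For the partner channel only
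completeness was used, so the $S$--$D$ mixing of the $\Upsilon$ states does
not affect (\ref{sum}). If this mixing is neglected, (\ref{sum}) holds for
the $^3S_1$ states too, with $\eta=(2J'+1)/9$ for the partner channel
$^3P_{J'}$.

\subsection{Two interactions with the same levels}

Let $U$ and $\tilde U$ have the same levels $\lambda_n$ for a given $L$.
The quantities related to $\tilde U$ carry a tilde, and we put
\be\label{w}
w_n=\tilde a_n^2/a_n^2 .
\ee
Two facts are needed. The first one extends the familiar relation between
$|\psi(0)|^2$ and the mean force \cite{QR}.

\begin{lemma}\label{L1}
For an admissible potential, $a_n^2/\lambda_n^L\to\sigma$ as
$n\to\infty$. Hence, for two admissible potentials with the same levels,
$w_n$ has a finite positive limit.
\end{lemma}

The limit equals 1, because the levels fix $\sigma$ through the Weyl law
$\lambda_n\simeq(3\pi\sigma n/2)^{2/3}$. The second fact is the
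triangularity of the Gel'fand--Levitan transformation, in a form that
allows for singular potentials.

\begin{lemma}\label{L2}
Let $U$ and $\tilde U$ obey {\rm (i)}, tend to $+\infty$ at large $r$, and
have the same levels. Let $w_n$ and $1/w_n$ be bounded. Define bounded
operators on $L^2(0,\infty)$ by $T_\pm u_j=w_j^{\pm1/2}\tilde u_j$. If $f$
vanishes for $r>\xi$, so does $T_+f$. If $f$ vanishes for $r<\xi$, so does
$T_-f$.
\end{lemma}

The proofs are given in Appendices I and II. In the rest of this
subsection the conditions of Lemma \ref{L2} are assumed.

Take $f$ equal to $u_n$ on $(0,r)$ and to zero elsewhere. Then
$T_+f=\sum_j\sqrt{w_j}\,Q_{jn}(r)\tilde u_j$. The scalar product of this
function with $\tilde u_n$ equals $\sqrt{w_n}\,q_n(r)$, and by Lemma
\ref{L2} it is an integral over $(0,r)$ only. The Schwarz inequality on
this interval gives
\be\label{in}
w_nq_n^2\le\tilde q_n\Big[w_nq_n^2+\sum_{j\ne n}w_jQ_{jn}^2\Big].
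\ee
Likewise, taking $f=u_n$ on $(r,\infty)$ and using $T_-$, we obtain
\be\label{out}
\frac{(1-q_n)^2}{w_n}\le(1-\tilde q_n)
\Big[\frac{(1-q_n)^2}{w_n}+\sum_{j\ne n}\frac{Q_{jn}^2}{w_j}\Big].
\ee

Suppose that $w_n$ is the largest of all $w_j$, and denote
$\Delta=\sum_{j\ne n}(1-w_j/w_n)Q_{jn}^2$. By (\ref{parseval}),
$0\le\Delta<q_n$, and (\ref{in}) takes the form
$q_n^2\le\tilde q_n(q_n-\Delta)$. Therefore
\be\label{shrink}
\tilde q_n(r)\ge q_n(r)+\Delta(r)\qquad\hbox{for all } r>0 .
\ee
If $w_n$ is the smallest of all $w_j$, (\ref{out}) gives in the same way
$1-\tilde q_n\ge1-q_n+\sum_{j\ne n}(1-w_n/w_j)Q_{jn}^2$. We multiply these
inequalities by $2r$, integrate, and use (\ref{R}). The result is the
maximum principle:
\begin{align}
R_n^2-\tilde R_n^2&\ge\sum_{j\ne n}\Big(1-\frac{w_j}{w_n}\Big)c_{jn}
&&\hbox{if } w_n=\max_jw_j,\label{max}\\
\tilde R_n^2-R_n^2&\ge\sum_{j\ne n}\Big(1-\frac{w_n}{w_j}\Big)c_{jn}
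&&\hbox{if } w_n=\min_jw_j.\label{min}
\end{align}
Here
\be\label{c}
c_{jn}=\int_0^\infty2r\,Q_{jn}^2(r)\,dr>0,\qquad
\sum_{j\ne n}c_{jn}\le R_n^2 .
\ee
The $c_{jn}$ are strictly positive because $Q_{jn}'=u_ju_n$ vanishes only
at isolated points.

Finally, let all $w_j$ be equal. Then (\ref{shrink}) holds for $n=1$ with
$\Delta=0$, and it also holds with $U$ and $\tilde U$ interchanged. Hence
$\tilde q_1=q_1$. The ground states are positive, so $\tilde u_1=u_1$, and
(\ref{H}) gives
\be\label{const}
w_j={\rm const}\quad\Longrightarrow\quad\tilde U=U
\ee
(equality of potentials is understood almost everywhere).

\section{Bottomonium interaction found from levels and radiative
transitions}

\subsection{Uniqueness in one channel}

\begin{theorem}\label{T1}
Fix $L\ge0$. If two admissible potentials have the same levels $\lambda_n$
and the same mean square radii $R_n^2$ for all $n$, they coincide. In
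particular, the potential in each of the channels $0^{-+}$, $1^{+-}$,
$0^{++}$, $1^{++}$ is determined by the masses and the $E1$ widths entering
the sums {\rm (\ref{sum})}.
\end{theorem}

\begin{proof}
By Lemma \ref{L1}, the sequence $w_n$ has a finite positive limit, so the
results of Section 2.3 apply. Suppose that the sequence is not constant.
If some term exceeds the limit, the maximum is attained at a finite $n$.
Otherwise some term lies below the limit, and the minimum is attained. For
this $n$, all terms on the right-hand side of (\ref{max}) or (\ref{min})
are non-negative, and at least one is positive. This contradicts
$\tilde R_n^2=R_n^2$. So $w_n$ is constant, and $\tilde U=U$ by
(\ref{const}). The second statement follows from (\ref{width}) and
(\ref{sum}).
\end{proof}

Note that the signs of the transition amplitudes, which the widths do not
give, are not needed. Since the potential fixes the $a_n$, the
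leading-order two-photon widths of $\eta_b$ and $\chi_{b0}$ are determined
as well. In this model they carry no information beyond that of the
complete set of masses and one-photon widths.

\subsection{Scalar and vector exchanges}

Let $V_s(r)$ and $V_v(r)$ be the potentials due to the exchanges
${\rm I}\otimes{\rm I}$ and $\gamma_\mu\otimes\gamma_\mu$. With the
Breit--Fermi spin forces \cite{LSG}, the interaction reads
\be\label{BF}
V=V_c+{\bf S}_1\!\cdot\!{\bf S}_2\,V_{SS}
+{\bf L}\!\cdot\!{\bf S}\,V_{LS}+S_{12}V_T ,
\ee
\be
V_{SS}=\frac{2}{3m^2}\Big(V_v''+\frac{2V_v'}{r}\Big),\quad
V_{LS}=\frac{3V_v'-V_s'}{2m^2r},\quad
V_T=\frac1{12m^2}\Big(\frac{V_v'}{r}-V_v''\Big).
\ee
The central part $V_c$ may contain any local correction to $V_s+V_v$. In
the three unmixed $P$-wave channels we have
\begin{align}
V[1^{+-}]&=V_c-\tfrac34V_{SS},\nonumber\\
V[0^{++}]&=V_c+\tfrac14V_{SS}-2V_{LS}-4V_T,\label{three}\\
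V[1^{++}]&=V_c+\tfrac14V_{SS}-V_{LS}+2V_T.\nonumber
\end{align}
We require the three corresponding potentials $U$ to be admissible. This
means that a Coulomb term in $V_v$ has to be smoothed at short distances,
as is customary when spin forces are included in the wave equation
\cite{GI}.

\begin{corollary}
For given $m$, the masses and the $E1$ widths of the transitions
$\chi_{b0}\leftrightarrow\Upsilon$, $\chi_{b1}\leftrightarrow\Upsilon$ and
$h_b\leftrightarrow\eta_b$ determine $V_c$, $V_s'$ and $V_v'$, and thereby
the whole interaction {\rm (\ref{BF})}. Here $\Upsilon$ stands for all
$1^{--}$ states.
\end{corollary}

\begin{proof}
Theorem \ref{T1} fixes the left-hand sides of (\ref{three}). Two of their
combinations are
\begin{align}
2V[1^{++}]-V[0^{++}]-V[1^{+-}]&=V_{SS}+8V_T=\frac{2V_v'}{m^2r},\label{Vv}\\
V[1^{++}]-V[1^{+-}]&=V_{SS}-V_{LS}+2V_T
=\frac1{2m^2}\Big(V_v''+\frac{V_s'}{r}\Big).\label{Vs}
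\end{align}
Equation (\ref{Vv}) gives $V_v'$, then (\ref{Vs}) gives $V_s'$, and the
first line of (\ref{three}) gives $V_c$.
\end{proof}

So two interactions of the form (\ref{BF}) which divide the confining force
differently between the exchanges cannot agree in all these data, whatever
is done to their short-range parts.

\subsection{Reconstruction from a finite number of radii}

Suppose that an admissible potential $U$ reproduces the levels of a
channel. We now correct its first $N$ radii without moving any level.

\begin{theorem}\label{T2}
Let $\rho_1,\dots,\rho_N$ be arbitrary positive numbers. There is exactly
one admissible potential which has the same levels as $U$, the same $a_n$
for $n>N$, and the radii $R_n^2=\rho_n$ for $n\le N$. It is the potential
{\rm (\ref{Ux})}, taken at the unique maximum of the strictly concave
function $\Phi(x)-\sum_n\rho_nx_n$, with $\Phi$ given by
{\rm (\ref{Phi})}.
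\end{theorem}

\begin{proof}
Let $Q(r)$ be the $N\times N$ matrix (\ref{Q}). For $x\in\mathbb R^N$ put
$X={\rm diag}(x_1,\dots,x_N)$, $G=e^X-1$, and
\be\label{Ux}
U_x=U-2\frac{d^2}{dr^2}\ln\tau(x,r),\qquad \tau=\det(1+GQ).
\ee
We use the following standard result on the Gel'fand--Levitan (double
commutation) transformation \cite{GL,GT,KST2}. The potential $U_x$ has the
same levels as $U$. The constants $a_n^2$ are multiplied by $e^{x_n}$ for
$n\le N$ and are unchanged for $n>N$. The first $N$ normalized wave
functions are the components of $e^{X/2}(1+QG)^{-1}u$, where
$u=(u_1,\dots,u_N)^T$.

As one checks by differentiation in $r$, the matrix (\ref{Q}) of the new
wave functions is $e^{X/2}(1+QG)^{-1}Q\,e^{X/2}$. Its diagonal elements are
therefore
\be\label{qx}
q_n(x,r)=\partial\ln\tau/\partial x_n .
\ee

The $u_n$ are linearly independent on every interval, so $0<Q(r)<1$ for
$r>0$, and the matrix $K=Q(1-Q)^{-1}$ is positive definite. We have
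$\tau=\det(1-Q)\det(1+e^XK)$. Expansion of the last determinant in the
principal minors of $K$ gives
\be\label{I}
I(x,r)\equiv\sum_{n=1}^Nx_n-\ln\tau
=-\ln\sum_Bp_B(r)\,e^{-x_B},\qquad x_B=\sum_{n\in B}x_n .
\ee
Here $B$ runs over all subsets of $\{1,\dots,N\}$. The $p_B(r)$ are
continuous and strictly positive for $r>0$, and $\sum_Bp_B=1$ because
$\tau(0,r)=1$. In particular, $\tau$ is bounded away from zero. The $u_n$,
$u_n'$ are bounded near the origin and decrease exponentially at infinity,
so $U_x$ is admissible.

By (\ref{qx}), $\partial I/\partial x_n=1-q_n(x,r)$. At $x=0$ this gives
$\sum_{B\ni n}p_B=1-q_n(r)$, and then (\ref{I}) shows that
$0<\partial I/\partial x_n\le e^{2\sum_j|x_j|}[1-q_n(r)]$. Since $I=0$ at
$x=0$, the integral
\be\label{Phi}
\Phi(x)=\int_0^\infty2r\,I(x,r)\,dr
\ee
converges and may be differentiated under the integral sign. By (\ref{R}),
\be\label{grad}
\partial\Phi/\partial x_n=R_n^2[U_x].
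\ee
The Hessian of $I$ is minus the covariance matrix of the indicators of the
events $n\in B$, taken with weights proportional to $p_Be^{-x_B}$. All
$2^N$ weights are positive, so this matrix is non-degenerate. Hence $I$ and
$\Phi$ are strictly concave in $x$.

Next we show that the maximum exists. Let $x^+$ be the sum of the positive
$x_n$, and $-x^-$ the sum of the negative ones. Jensen's inequality gives
$I\le\sum_nx_n(1-q_n)\le\sum_{x_n>0}x_n(1-q_n)$. Keeping in (\ref{I}) only
the term with $B=\{n:x_n<0\}$, we also have $I\le-x^--\ln\min_Bp_B$. We use
the second bound for $\epsilon\le r\le\xi$ and the first one elsewhere:
\be
\Phi(x)\le-(\xi^2-\epsilon^2)\,x^-+\beta\,x^++C,\qquad
\beta=\epsilon^2+\max_{n\le N}\int_\xi^\infty2r(1-q_n)\,dr ,
\ee
where $C$ does not depend on $x$. Choose $\epsilon$ so small and $\xi$ so
large that $\beta<\min\rho_n$ and $\xi^2-\epsilon^2>\max\rho_n$. Then
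$\Phi(x)-\sum\rho_nx_n\to-\infty$ as $|x|\to\infty$. This function thus has
exactly one stationary point, its maximum. By (\ref{grad}), it is the only
$x$ for which $U_x$ has the radii $\rho_n$.

Lastly, an admissible potential with the same levels as $U$ and the same
$a_n$ for $n>N$ has all its $a_n$ equal to those of some $U_x$. By
(\ref{const}) it coincides with $U_x$.
\end{proof}

The fit of the radii therefore has no secondary minima. The theorem also
shows that infinitely many radii are necessary in Theorem \ref{T1}. Indeed,
apply it with $N+1$ in place of $N$ and vary $\rho_{N+1}$. This gives a
continuum of potentials which agree in all levels of the channel and in the
first $N$ radii.

\subsection{Accuracy of the reconstruction}

The ambiguity that remains when $N$ radii are known is bounded as follows.

\begin{theorem}\label{T3}
Let $U$ and $\tilde U$ be admissible and have the same levels. Put
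\[
w_-=\inf_{j>N}w_j,\qquad w_+=\sup_{j>N}w_j,\qquad
C_n=\sum_{j>N}c_{jn}\quad(n\le N),
\]
with the $c_{jn}$ calculated for $U$. If
$|\tilde R_n^2-R_n^2|\le\delta\,C_n$ for all $n\le N$, where
$0\le\delta<1$, then for all $n$ and $r$
\be\label{err}
(1-\delta)\,w_-\le\frac{\tilde a_n^2}{a_n^2}\le\frac{w_+}{1-\delta},
\qquad
|\tilde q_n(r)-q_n(r)|\le\frac14\ln\frac{w_+}{(1-\delta)^2w_-}\,.
\ee
\end{theorem}

\begin{proof}
If some $w_j$ exceeds $w_+$, the maximum of the whole sequence is attained
at some $n\le N$. Keeping only the terms with $j>N$ in (\ref{max}), we get
$\delta C_n\ge(1-w_+/w_n)C_n$, that is, $w_n\le w_+/(1-\delta)$. The lower
bound follows in the same way from (\ref{min}).

Now let $\kappa=\sup_jw_j/\inf_jw_j$. From (\ref{in}) and (\ref{parseval}),
$\tilde q_n\ge q_n/[q_n+\kappa(1-q_n)]$, or
\[
\ln\frac{\tilde q_n}{1-\tilde q_n}\ge\ln\frac{q_n}{1-q_n}-\ln\kappa .
\]
The same holds with $U$ and $\tilde U$ interchanged. The derivative of
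$\ln[q/(1-q)]$ is at least 4, so $|\tilde q_n-q_n|\le\frac14\ln\kappa$. It
remains to insert the bounds on $w_j$.
\end{proof}

For $\delta=0$ this says that two fits which agree in the levels and in the
first $N$ radii cannot differ more in the low-lying $a_n^2$ than they do in
the higher ones.

Let $U^*$ be the true potential and $U$ any admissible potential with the
same levels. Let $U^{(N)}$ be obtained from $U$ by Theorem \ref{T2}, with
the first $N$ true radii as input. Applying Theorem \ref{T3} to $U^*$ and
$U^{(N)}$, we find for all $n$ and $r$
\be\label{conv}
\bigg|\ln\frac{(a_n^{(N)})^2}{(a_n^*)^2}\bigg|\le\varepsilon_N,\qquad
|q_n^{(N)}(r)-q_n^*(r)|\le\frac{\varepsilon_N}2,\qquad
\varepsilon_N=\sup_{j>N}\bigg|\ln\frac{a_j^2}{(a_j^*)^2}\bigg| .
\ee
By Lemma \ref{L1} and the Weyl law, $\varepsilon_N\to0$. The wave functions
at the origin and the radial distributions thus converge to the true ones,
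uniformly in the level number and for any such starting potential.

\subsection{Potentials with a Coulomb core}

If spin forces are neglected and the Coulomb singularity is kept, the
confinement need not be linear, and the $a_n$ can be written explicitly.
The underlying effect is known in atomic physics: the high-energy tail of
the dipole strength is governed by the wave function at the origin
\cite{RF}. We need it for a discrete spectrum.

Let the same potential act in the $S$ and $P$ waves. Denote their levels
and wave functions by $\lambda_n,u_n$ and $\mu_j,v_j$, and put
$d_{jn}=\int_0^\infty v_j\,r\,u_n\,dr$. In this case (\ref{width}) reads
$\Gamma(jP\to\gamma\,nS)=\frac49\alpha e_b^2\omega^3d_{jn}^2$.

\begin{theorem}\label{T4}
Let $U$ be continuously differentiable for $r>0$ and tend to $+\infty$ at
large $r$, with $|U'|$ growing at most as a power. Let $r^2U'$ be bounded
near the origin and $\int_0^1r^2U'^2dr=\infty$. Then, for the $S$-wave
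states,
\be\label{ratio}
\frac{a_n^2}{a_1^2}=\lim_{N\to\infty}
\frac{\sum_{j\le N}(\mu_j-\lambda_n)^4d_{jn}^2}
{\sum_{j\le N}(\mu_j-\lambda_1)^4d_{j1}^2}\,.
\ee
Two such potentials with the same $S$ and $P$ levels and the same $E1$
widths coincide. This remains true if finitely many widths are unknown.
\end{theorem}

\begin{proof}
Near the origin $|U|\le C/r$. Hence (i) holds, $u_n''$ is bounded there,
and $u_n=a_nr+O(r^2)$. Let $H_1$ be the $P$-wave operator and
$p_n=u_n'-u_n/r$. Direct differentiation gives
\[
(H_1-\lambda_n)(ru_n)=-2p_n,\qquad(H_1-\lambda_n)p_n=-U'u_n .
\]
We multiply these equations by $v_j$ and integrate by parts. There are no
boundary terms: at the origin $v_j=O(r^2)$, $v_j'=O(r)$, $p_n=O(r)$,
$p_n'=O(1)$, and at infinity all functions decrease exponentially. So
\[
t_{jn}\equiv\int_0^\infty v_jU'u_n\,dr
=\tfrac12(\mu_j-\lambda_n)^2d_{jn}.
\]
The function $U'[u_n-(a_n/a_1)u_1]$ is bounded near the origin and hence
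square integrable. By Bessel's inequality,
\be\label{bessel}
\sum_j\Big(t_{jn}-\frac{a_n}{a_1}t_{j1}\Big)^2<\infty .
\ee
On the other hand, $U'u_1$ is not square integrable. Since $rU'u_1$ is
bounded near the origin, Hardy's inequality shows that
$\psi\mapsto\int\psi\,U'u_1\,dr$ is continuous on the form domain of $H_1$.
The linear combinations of the $v_j$ are dense in this domain. If
$\sum_jt_{j1}^2$ were finite, $U'u_1$ would therefore equal the square
integrable function $\sum_jt_{j1}v_j$. So $\sum_jt_{j1}^2=\infty$.

By (\ref{bessel}) and the triangle inequality, the difference between
$(\sum_{j\le N}t_{jn}^2)^{1/2}$ and
$(a_n/a_1)(\sum_{j\le N}t_{j1}^2)^{1/2}$ stays bounded as $N\to\infty$,
while both quantities diverge. This proves (\ref{ratio}), and the limit is
not changed by omitting finitely many terms. For two potentials with the
same data, (\ref{ratio}) gives $w_n=w_1$ for all $n$, and (\ref{const})
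applies.
\end{proof}

\section{Conclusion}

For local potentials with linear confinement, the inverse problem posed in
\cite{ADMNS} has at most one solution. The masses and $E1$ widths fix the
potential in each of the channels $0^{-+}$, $1^{+-}$, $0^{++}$, $1^{++}$.
With Breit--Fermi spin forces, they fix the scalar and vector exchanges
through (\ref{Vv}) and (\ref{Vs}). Neither a parametrization nor leptonic
or two-photon data are required. The radii can be fitted by maximizing a
concave function, with the error (\ref{conv}).

These are statements about the potential model and its complete spectrum,
which includes the levels above the $B\bar B$ threshold. Theorems \ref{T2}
and \ref{T3} use only $N$ radii, but they still take all levels of the
channel as known, and each radius is an infinite sum (\ref{sum}). The
results therefore do not select one of the three fits of \cite{ADMNS} on
the basis of the existing measurements. Whether uniqueness holds for the
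full relativistic kernel remains open.

\section*{Appendix I. Solutions at high energy}

Let $z=k^2$, and let $\varphi_0=k^{-L}r\,j_L(kr)$ be the regular solution
for $U=0$, where $j_L$ is the spherical Bessel function. Under condition
(i), $\varphi$ is entire in $z$. Lemma 2.2 of \cite{KST1}, rescaled to the
interval $0<r\le\xi$, gives
\be\label{est}
|\varphi-\varphi_0|\le\frac{\epsilon(k)\,e^{|\Imm k|r}}{|k|^{L+1}},\qquad
|\varphi'-\varphi_0'|\le\frac{\epsilon(k)\,e^{|\Imm k|r}}{|k|^{L}},
\ee
where $\epsilon(k)=C\int_0^\xi t|U(t)|(1+|k|t)^{-1}dt\to0$ as
$|k|\to\infty$. For $r$ bounded away from zero,
\be\label{free}
\begin{split}
k^{L+1}\varphi_0&=\sin(kr-L\pi/2)+O(e^{|\Imm k|r}/|k|),\\
k^{L}\varphi_0'&=\cos(kr-L\pi/2)+O(e^{|\Imm k|r}/|k|).
\end{split}
\ee

\begin{proof}[Proof of Lemma \ref{L1}]
Put $W=U+L(L+1)/r^2$, so that $W'\to\sigma$. Choose $r_1$ such that $W$ is
continuously differentiable and $0<W'<2\sigma$ for $r\ge r_1$. The function
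$u_n'^2+(\lambda_n-W)u_n^2$ has the derivative $-W'u_n^2$ and vanishes at
infinity. Hence
\be\label{force}
u_n'(r_1)^2+[\lambda_n-W(r_1)]\,u_n(r_1)^2
=\int_{r_1}^\infty W'u_n^2\,dr .
\ee
By (\ref{est}) and (\ref{free}), the left-hand side equals
$a_n^2\lambda_n^{-L}[1+o(1)]$. The right-hand side is less than $2\sigma$,
so $a_n^2\lambda_n^{-L}$ is bounded. The function $xj_L(x)$ is bounded for
real $x$, and then (\ref{est}) gives
$q_n(\xi)\le C_\xi\,a_n^2\lambda_n^{-L-1}\to0$ for every fixed $\xi$. The
distribution $u_n^2$ thus moves to the region where $W'$ is arbitrarily
close to $\sigma$, and the right-hand side of (\ref{force}) tends to
$\sigma$.
\end{proof}

We also need to compare the regular solutions of two potentials obeying
(i). With $\|\cdot\|_\xi$ denoting the norm in $L^2(0,\xi)$, we claim that
\be\label{norms}
\|\varphi(z,\cdot)\|_\xi\le C\,\|\tilde\varphi(z,\cdot)\|_\xi
\qquad\hbox{for all complex } z .
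\ee
Indeed,
$2|\sin(kr-L\pi/2)|^2=\cosh(2r\,\Imm k)-\cos(2r\,{\rm Re}\,k-L\pi)$.
Integrate this over $(\xi/2,\xi)$. At large $|k|$ the second term is
negligible compared with the first, since either $|{\rm Re}\,k|$ or
$|\Imm k|$ is large. With (\ref{free}) this yields, for large $|k|$ and
some $c>0$,
\[
\|\varphi_0\|_\xi^2\ge c\,|k|^{-2L-2}\int_0^\xi e^{2|\Imm k|r}dr .
\]
By (\ref{est}), both $\|\varphi\|_\xi/\|\varphi_0\|_\xi$ and
$\|\tilde\varphi\|_\xi/\|\varphi_0\|_\xi$ then tend to 1 as
$|z|\to\infty$. For bounded $z$ the two norms in (\ref{norms}) are
continuous and positive. This proves (\ref{norms}).

\section*{Appendix II. Triangularity of the transformation}

Here we prove Lemma \ref{L2}. We write $(f,g)=\int_0^\infty fg\,dr$. Let
$f$ vanish for $r>\xi$, put $g=T_+f$, and let $h\in L^2(0,\infty)$ vanish
for $r<\xi$. We have to show that $(g,h)=0$.

The function $F(z)=\int_0^\xi f(r)\varphi(z,r)\,dr$ is entire. By
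(\ref{an}) and (\ref{w}),
\be\label{gj}
(\tilde u_j,g)=\sqrt{w_j}\,(u_j,f)=\tilde a_jF(\lambda_j).
\ee
For $z$ outside the spectrum, let
\[
y_z=(\tilde H-z)^{-1}h
=\sum_j\frac{(\tilde u_j,h)}{\lambda_j-z}\,\tilde u_j .
\]
On $(0,\xi)$ this function solves the homogeneous equation and is regular
at the origin. Hence $y_z=A(z)\tilde\varphi(z,r)$ there. The coefficient
$A(z)$ is meromorphic, with the pole terms
$\tilde a_j(\tilde u_j,h)/(\lambda_j-z)$. By (\ref{gj}), the poles cancel in
\[
D(z)=(g,y_z)-F(z)A(z),
\]
so $D$ is entire. From (\ref{norms}),
\be\label{FA}
|F(z)A(z)|\le\|f\|\,\|\varphi(z,\cdot)\|_\xi\,|A(z)|
\le C\,\|f\|\,\|y_z\|_\xi .
\ee
Since $\|y_z\|\le\|h\|/|\Imm z|$, we have $|D(z)|\le C'/|\Imm z|$.

On the circle $|z|=t$ one has $|z^2-t^2|=2t|\Imm z|$. Therefore
$|(z^2-t^2)D(z)|\le2C't$ on this circle, and by the maximum modulus
principle inside it too. Letting $t\to\infty$ at fixed $z$, we find
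$D\equiv0$.

Now let $z\to i\infty$. Then $-zy_z\to h$ in $L^2(0,\infty)$, and
(\ref{FA}) gives
\[
|(g,h)|=\lim|z\,(g,y_z)|=\lim|zF(z)A(z)|\le C\,\|f\|\,\|h\|_\xi=0 .
\]
This proves the statement about $T_+$.

The adjoint of $T_-$ maps $\tilde u_j$ to $w_j^{-1/2}u_j$, so it is the
operator $T_+$ with the two potentials interchanged. By what has just been
proved, it leaves $L^2(0,\xi)$ invariant. Hence $T_-$ leaves invariant the
orthogonal complement $L^2(\xi,\infty)$. \hfill$\square$

\end{document}
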